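\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sp}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\diam}{\operatorname{diam}}

\title{Subfactor projections by surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bestvina and Feighn proved that a free factor of $\FF_n$ has a bounded
projection to the splitting complex of any other free factor in general
position with it, and that these projections satisfy the axioms of
Bestvina--Bromberg--Fujiwara. We give a short proof of their theorem by
surgery on partitions of the space of ends of $\FF_n$. It uses neither
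folding paths nor hyperbolicity, and it gives explicit constants that do
not depend on $n$.
\end{abstract}

\section{Introduction}

Much of the large-scale geometry of mapping class groups is understood
through the subsurface projections of Masur and Minsky \cite{MM}.
Bestvina and Feighn \cite{BF} found a counterpart for $Out(\FF_n)$ in
which free factors take the place of subsurfaces.

Two complexes are involved. The vertices of the \emph{factor complex}
$\F$ are the conjugacy classes of nontrivial proper free factors of
$\FF_n$, and adjacency is inclusion up to conjugation. We call these
simply \emph{free factors}, and pick representatives as needed. A
\emph{free splitting} of a free group $A$ is a minimal action of $A$,
with trivial edge stabilizers, on a simplicial tree other than a point.
The \emph{splitting complex} $\Sp(A)$ has a vertex for each free
splitting with one orbit of edges, and vertices span a simplex when they
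have a common refinement. If $A$ is cyclic, $\Sp(A)$ is a point.
Distances are measured in 1-skeleta.

For a marked graph $G$, that is, a finite graph whose fundamental group
is identified with $\FF_n$, let $A|G$ be the core of the cover
corresponding to $A$. Its edges determine a simplex $\pi_A(G)$ of
$\Sp(A)$. A free factor $B$ is \emph{embedded} in $G$ if $B|G\to G$ is
injective. The \emph{subfactor projection} is the nonempty set of
vertices
$$\pi_A(B)=\bigcup\{\pi_A(G)\mid B\text{ is embedded in }G\}.$$
Put $d_A(X,Y)=\diam(\pi_A(X)\cup\pi_A(Y))$, where each of $X,Y$ is a
free factor or a marked graph.

In \cite{BF} the vertices of $\F$ are given a finite,
$Out(\FF_n)$-equivariant coloring, which we recall in
Section~\ref{s:color}. Say that $A$ and $B$ are in \emph{general
position} if they are distinct and have the same color, or if
$d_\F(A,B)>3$.

\begin{main}
Let $n\geq 3$ and let $A,B$ be free factors of $\FF_n$.
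\begin{enumerate}[(1)]
\item If $A,B$ are in general position then $\diam\pi_A(B)\leq 6$.
\item If $A,B,C$ are pairwise in general position then at most one of
$d_A(B,C)$, $d_B(A,C)$, $d_C(A,B)$ exceeds $12$.
\item Only finitely many $C$ that are in general position with both $A$
and $B$ satisfy $d_C(A,B)>45$.
\end{enumerate}
\end{main}

Within one color, (2) and (3) are the two axioms of \cite{BBF} with
$K=45$; (2) is the analog of Behrstock's inequality \cite{Be}. So the
statement contains the Main Theorem of \cite{BF}, where the constants
depend on $n$ and the distance hypothesis is $d_\F(A,B)>4$.

The proof is organized around one number. The \emph{multiplicity} $m_A$
of an edge of $G$ is the number of its lifts to $A|G$. It depends only
on the splitting that the edge defines. For example, let
$\FF_3=\langle a,b,c\rangle$, $A=\langle a,b^2c\rangle$ and
$B=\langle b\rangle$. The petals of the rose have $m_A=1,2,1$ and
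$m_B=0,1,0$. Here $\FF_3=A*B$, so $\pi_A(B)$ is $Out(A)$-invariant and
hence unbounded. The obstruction is the presence of splittings with
$m_A=1$ and $m_B=0$, and general position excludes these.

Our main step, Proposition~\ref{key}, concerns a collection of
splittings that is closed under surgery toward a splitting $T$. Choose
in this collection an edge of \emph{least positive multiplicity}. Unless
that multiplicity is 1, the edge projects to within distance 2 of
$\pi_A(T)$. Since the edge is chosen without reference to $T$, this
locates the projections of many splittings $T$ at once. Parts (1) and
(2) come from two choices of the collection, and (3) then follows by the
pigeonhole principle.

The proof in \cite{BF} instead follows $A|G_t$ along a folding path
$G_t$ in Outer space. It needs a local analysis of unfolding, control of
the homotopy type of the multiply covered subgraph, and the fact that
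folding paths are reparametrized quasi-geodesics in the splitting
complex. Taylor \cite{T2} builds on the same folding lemmas to extend
the projections, with values in the factor complex of $A$, to more
pairs. We use no result of either paper. From \cite{BF} we take the
coloring, and the insight that malnormality makes edges of multiplicity
1 the only source of progress in $\Sp(A)$. From \cite{T2} we take the
formulation of Behrstock's inequality with a marked graph in place of
the third factor.

Our surgery is Hatcher's surgery of sphere systems \cite{Hat}, written
in terms of ends. Hilion and Horbez \cite{HiHo} used it in place of
folding to reprove the Handel--Mosher theorem \cite{HM} that the
splitting complex is hyperbolic. Spheres were used to define other
projections in \cite{SaSa,HaHe}, and to prove Behrstock inequalities
with explicit constants, in other settings, in \cite{SaSa,T1}. Choosing
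a minimal cut and examining its intersections with other cuts is a
method of Stallings \cite{St} and Dunwoody \cite{Du2}. The deduction of
finiteness from Behrstock's inequality is in the spirit of the argument
for surfaces in \cite{BBF}.

\section{Review}

Let $F$ be a nontrivial free group of finite rank and $\partial F$ its
space of ends. A \emph{cut} of $F$ is a nonempty proper clopen set
$U\subset\partial F$. Its \emph{sides} are $U$ and the complement $U^*$.
It \emph{divides} a set $L\subset\partial F$ if both sides meet $L$.
Cuts $U,V$ \emph{cross} if $U$ divides both sides of $V$; this relation
is symmetric. We will constantly use the following restatement.
\begin{itemize}
\item[(N)] If $U$ divides $V$ but does not cross it, then $U$ does not
divide $V^*$, and $V$ properly contains a side of $U$.
\end{itemize}
The \emph{class} of $U$ is $[U]=\{gU,gU^*\mid g\in F\}$. A \emph{system}
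is a nonempty finite union of classes in which no two cuts cross.

Let $T$ be a free splitting of $F$ and $o$ a vertex. For an oriented
edge $e$, consider the set of $g\in F$ such that $e$ points toward $go$.
Only finitely many edges of a Cayley tree of $F$ join this set to its
complement, so its limit set is a cut $U_e$, which does not depend on
$o$. The cuts $U_e$ form a system, again denoted by $T$. Collapsing
edges passes to a subsystem. A marked graph $G$ also stands for the
system of its universal cover.

\begin{thm}[Dunwoody \cite{Du1}, Scott--Swarup
{\cite[Section 2]{ScSw}}]\label{dict}
This construction is a bijection from the vertices of $\Sp(F)$ to the
systems consisting of one class. Two vertices are equal or adjacent if
and only if the union of their classes is a system.
\end{thm}

In \cite{ScSw} this is phrased for almost invariant sets and finitely
generated edge groups. Cuts are the nontrivial almost invariant subsets
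of $F$ modulo finite sets, and we need only trivial edge groups. See
\cite{Ga} for the translation into spheres.

From now on, cuts and systems are those of $\FF_n$ unless stated
otherwise. For a free factor $A$ we have
$\partial A\subset\partial\FF_n$. If $\Sigma$ is a system, put
$$\pi_A(\Sigma)=\{[U\cap\partial A]\mid U\in\Sigma\text{ divides }
\partial A\},$$
where the classes are taken under $A$. Cuts that do not cross still do
not cross after restriction to $\partial A$. So by Theorem~\ref{dict},
$\pi_A(\Sigma)$ \emph{is empty or is the vertex set of a simplex of}
$\Sp(A)$. When it is empty we say that $A$ is \emph{elliptic} in
$\Sigma$. For a cut $U$ put
$$P_A(U)=\{gA\in\FF_n/A\mid U\text{ divides }g\partial A\},\qquad
m_A(U)=|P_A(U)|.$$
If $U\in\Sigma$ divides $L=g\partial A$, then $U\cap L$ determines the
vertex $[g^{-1}U\cap\partial A]$ of $\pi_A(\Sigma)$.

These definitions agree with the usual ones. Let $T$ be a free splitting
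of $\FF_n$ and $T_A$ the minimal $A$-invariant subtree, possibly a
point. Taking $o\in T_A$ shows that $U_e$ divides $\partial A$ exactly
when $e\subset T_A$, and that $U_e\cap\partial A$ is then the cut of $e$
as an edge of $T_A$. Hence $\pi_A(T)$ is the set of one-edge collapses
of $T_A$, and $m_A(U_e)$ is the number of $A$-orbits of edges of $T_A$
in the $\FF_n$-orbit of $e$.

\begin{lemma}\label{basic}
Let $U,V$ be cuts, $A$ a free factor and $1\neq g\in\FF_n$.
\begin{enumerate}[(a)]
\item $U$ crosses only finitely many translates of $V$, and
$m_A(U)<\infty$.
\item $gU\neq U,U^*$.
\item If $m_A(U)\geq2$, then $P_A(gU)=gP_A(U)$ is different from
$P_A(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a Cayley tree choose a finite subtree $K_U$ such that $U$ does
not divide the set of ends of any complementary component, and choose
$K_V$ likewise. For all but finitely many $h$ the trees $K_U$ and $hK_V$
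are disjoint. Then a side of $U$ and a side of $hV$ cover
$\partial\FF_n$, so these cuts do not cross. If $U$ divides
$h\partial A$, then $h^{-1}K_U$ meets the minimal $A$-subtree. As $A$
acts cocompactly on this subtree, there are finitely many possibilities
for $hA$.

(b) Otherwise $g^2$ preserves both sides of $U$. Each side is closed and
contains a point other than the repelling fixed point of $g$, so each
contains the attracting fixed point, which is absurd.

(c) If $g$ permutes the finite set $P_A(U)$, a nontrivial power of $g$
fixes two distinct cosets of $A$. But free factors are malnormal:
$A\cap hAh^{-1}=1$ for $h\notin A$.
\end{proof}

\section{Surgery lemmas}

Let $\Sigma,T$ be systems. Write $i(U,T)$ for the number of cuts of $T$
that cross $U$, and $i(\Sigma,T)$ for the sum of $i(U,T)$ over one cut
$U$ from each class in $\Sigma$. If $i(\Sigma,T)=0$ then $\Sigma\cup T$
is a system. Otherwise choose $V\in T$ crossing some cut of $\Sigma$,
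and let $U$ be minimal under inclusion among the finitely many cuts of
$\Sigma$ that cross $V$. Put
$$U_1=U\cap V,\qquad U_2=U\cap V^*,\qquad
\Sigma'=(\Sigma-[U])\cup[U_1]\cup[U_2].$$
We say that $\Sigma'$ is obtained from $\Sigma$ by \emph{surgery toward
$T$}, and we keep this notation whenever we perform a surgery.

\begin{lemma}\label{surgery}
$\Sigma\cup\Sigma'$ is a system, and $i(\Sigma',T)<i(\Sigma,T)$.
\end{lemma}

\begin{proof}
The sets $U^*,U_1,U_2$ partition $\partial\FF_n$; call them the
\emph{parts}. Note that
\begin{itemize}
\item[$(*)$] a cut $W\in\Sigma$ that is properly contained in a side of
$U$ lies in a single part.
\end{itemize}
Indeed, if $W\subsetneq U$ then $V$ does not cross $W$ and divides
$W^*\supset U^*$, so it does not divide $W$. It follows that every cut
of $\Sigma$ has a side lying in a single part, and so crosses neither
$U_1$ nor $U_2$.

The cuts $U_1,U_2$ are disjoint. To show that $U_j$ does not cross
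$gU_k$ for $g\neq1$, it suffices to find parts $X,X'$ with
$X\cup gX'=\partial\FF_n$. For then $U_j$ has a side in the complement
of $X$, $gU_k$ has a side in the complement of $gX'$, and these sides
are disjoint. By Lemma~\ref{basic}(b) there are three cases.

\emph{Case 1: $gU$ is properly contained in a side of $U$.} Let $X$ be
the part containing $gU$, and let $X'=U^*$.

\emph{Case 2: $U\subsetneq gU$.} Apply Case 1 to $g^{-1}$.

\emph{Case 3: $gU^*\subsetneq U$, equivalently $g^{-1}U^*\subsetneq U$.}
By $(*)$, $V$ does not divide $gU^*$ and $gV$ does not divide $U^*$.
Choose disjoint sides $Y$ of $V$ and $Z$ of $gV$. Since $gU$ crosses
$gV$, the set $gU^*$ meets $Z\subset Y^*$, and therefore misses $Y$.
Likewise $U^*$ misses $Z$. Thus $U^*\cup Y$ and $gU^*\cup Z$ are
disjoint, and we take their complements $X=U\cap Y^*$ and
$gX'=gU\cap Z^*$.

So $\Sigma\cup\Sigma'$ is a system. Now suppose $W\in T$ crosses $U_1$.
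It divides $V$, so by (N) we may assume $W\subset V$. Then $W$ misses
$U_2$ and does not cross it. Also $U$ divides $W$, because
$W\cap U=W\cap U_1$, and $U$ divides $W^*\supset V^*$. So $W$ crosses
$U$. The same holds with $U_1,U_2$ interchanged. Finally, $V$ crosses
$U$ but neither $U_j$. Hence $i(U_1,T)+i(U_2,T)<i(U,T)$.
\end{proof}

\begin{lemma}\label{trace}
Let $A$ be a free factor.
\begin{enumerate}[(a)]
\item If $P_A(U_j)\not\subset P_A(U)$ for some $j$, then
$\pi_A(\Sigma')$ meets $\pi_A(T)$.
\item If $\pi_A(\Sigma)$ meets $\pi_A(T)$, then so does
$\pi_A(\Sigma')$.
\item If $A$ is elliptic in $T$, then $\pi_A(\Sigma')=\pi_A(\Sigma)$ and
$m_A(U)=m_A(U_1)+m_A(U_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $L$ is a translate of $\partial A$.

(a) If $U_j$ divides $L$ and $U$ does not, then $L\subset U$, so $U_j$
agrees on $L$ with a side of $V$.

(b) Only the class $[U]$ is removed, so we may assume that
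$U\cap L=W\cap L$ for some $W\in T$ and some $L$ divided by $U$. If one
of $U_1\cap L$, $U_2\cap L$ is empty, the other equals $W\cap L$.
Otherwise both $U_j$ divide $L$, and $V$ divides $W$. By (N), $W$
contains a side of $V$, say $V$ itself, and then $U_1\cap L=V\cap L$.

(c) Since $V$ divides no $L$, one of $U_1\cap L$, $U_2\cap L$ is empty
and the other equals $U\cap L$.
\end{proof}

Say that a vertex of $\Sp(A)$ is \emph{close} to a system $T$ if it is
within distance 2 of some vertex of $\pi_A(T)$.

\begin{prop}\label{key}
Let $A$ be a free factor and $\CC$ a collection of systems. Assume that
among the cuts of members of $\CC$, some have $m_A>0$ and none has
$m_A=1$. Then there is a vertex $x\in\Sp(A)$ that is close to every
system $T$ such that $A$ is not elliptic in $T$ and $\CC$ is closed
under surgery toward $T$.
\end{prop}

\begin{proof}
Among the cuts of members of $\CC$ choose $U_0$ with $m_A(U_0)$ positive
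and as small as possible. After translating it, we may assume that $U_0$
divides $\partial A$. Put
$$x=[U_0\cap\partial A],\qquad P=P_A(U_0),\qquad
Q(\Sigma)=\{W\in\Sigma\mid P_A(W)=P\}.$$
Since $|P|\geq2$, Lemma~\ref{basic}(c) shows that $Q(\Sigma)$ contains
at most one pair $W,W^*$ from each class. In particular it is finite.

Call $\Sigma\in\CC$ \emph{good} if any two points of $\partial A$
separated by $U_0$ are also separated by a cut in $Q(\Sigma)$. A member
of $\CC$ containing $U_0$ is good. Given $T$, choose a good $\Sigma$
that minimizes $i(\Sigma,T)$. Let $W$ be minimal under inclusion in the
nonempty set $Q(\Sigma)$, and put
$y=[W\cap\partial A]\in\pi_A(\Sigma)$. The proposition follows from two
claims.

\medskip
\emph{Claim 1. The vertices $x$ and $y$ are equal or adjacent.}

We first show that for each $a\in A$, some side of $aW$ is divided by no
cut in $Q(\Sigma)$. If $a=1$, the side $W$ has this property, by (N) and
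minimality. If $a\neq1$, then $P_A(aW)$ has the same cardinality as $P$
and is different from it. So there is a coset $hA\in P-P_A(aW)$, and
$h\partial A$ lies in one side $Y$ of $aW$. Every cut in $Q(\Sigma)$
divides $h\partial A$, hence divides $Y$, hence by (N) does not divide
$Y^*$.

Because $\Sigma$ is good, $U_0$ does not divide the intersection of
$\partial A$ with the side just found. So $U_0\cap\partial A$ crosses no
$A$-translate of $W\cap\partial A$, and Theorem~\ref{dict} applies.

\medskip
\emph{Claim 2. The vertex $y$ is equal or adjacent to a vertex of
$\pi_A(T)$.}

If $i(\Sigma,T)=0$, use the simplex $\pi_A(\Sigma\cup T)$. Otherwise let
$\Sigma'\in\CC$ be obtained by surgery toward $T$. By
Lemma~\ref{surgery} and the choice of $\Sigma$, it is not good. So the
removed class $[U]$ meets $Q(\Sigma)$. After translating $U$ and $V$, we
have $[U]\cap Q(\Sigma)=\{U,U^*\}$.

Suppose that $P_A(U_1)$ and $P_A(U_2)$ are both contained in $P$. By the
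choice of $U_0$, each is then empty or equal to $P$. Two points of
$\partial A$ separated by $U=U_1\sqcup U_2$ are separated by some $U_j$.
For this $j$ the set $P_A(U_j)$ is nonempty, so $U_j\in Q(\Sigma')$.
This makes $\Sigma'$ good, a contradiction.

Hence Lemma~\ref{trace}(a) gives a vertex of
$\pi_A(\Sigma')\cap\pi_A(T)$. It lies with $y$ in the simplex
$\pi_A(\Sigma\cup\Sigma')$.
\end{proof}

\section{Subfactor projections}

\subsection{Colors and general position}\label{s:color}

For a subgroup $H\leq\FF_n$ of index at most 2, let $h_H(A)$ be the
image of $A\cap H$ in $H_1(H;\Z/2)$. Following \cite{BF}, the
\emph{color} of $A$ is the function
$$H\mapsto\{h_H(gAg^{-1})\mid g\in\FF_n\}.$$
There are finitely many colors, and $Out(\FF_n)$ permutes them. The next
lemma is all that we use about general position.

\begin{lemma}\label{position}
Let $A,B$ be in general position.
\begin{enumerate}[(a)]
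\item $A$ is not conjugate into $B$.
\item If $A$ is not cyclic and $U$ is a cut of a system with $m_A(U)=1$,
then $m_B(U)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Properly nested free factors are adjacent in $\F$. They also have
different ranks, and the color determines the rank (take $H=\FF_n$).

(b) Suppose that $m_B(U)=0$, and let $T$ be the one-edge splitting with
system $[U]$. Then $B$ fixes a vertex of $T$, and $T_A$ has one
$A$-orbit of edges. Let $v,w$ be the endpoints of an edge of $T_A$, with
stabilizers $A_v,A_w$ in $A$ and $F_v,F_w$ in $\FF_n$. As $A$ is not
cyclic, $A_v$ and $A_w$ are nontrivial. All four groups are proper free
factors of $\FF_n$, so $A_v,A_w$ are free factors of $F_v,F_w$
respectively. A conjugate $B'$ of $B$ fixes $v$ or $w$, say $v$. Then
$A\geq A_v\leq F_v\geq B'$ shows that $d_\F(A,B)\leq3$.

Let $H$ be the subgroup preserving the two classes of the bipartition of
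$T$. It has index at most 2 and contains all vertex stabilizers. The
graph $T/H$ has exactly two vertices, the images of $v$ and $w$. Thus
$F_v*F_w$ is a free factor of $H$, and
$H_1(F_v;\Z/2)\oplus H_1(F_w;\Z/2)$ embeds in $H_1(H;\Z/2)$. Every
$gBg^{-1}$ is $H$-conjugate into $F_v$ or $F_w$, so $h_H(gBg^{-1})$ lies
in one of these two summands. But $h_H(A)$ contains nonzero elements of
both. So $A$ and $B$ also have different colors, contradicting general
position.
\end{proof}

Let $A,B$ be in general position and let $B$ be embedded in $G$.
Collapsing $B|G$ gives a system $T\subset G$ in which $B$ is elliptic
and, by (a), $A$ is not. Since $\pi_A(T)$ lies in the simplex
$\pi_A(G)$, we see that
\begin{itemize}
\item[$(\dagger)$] if $x\in\Sp(A)$ is close to every system in which $B$
is elliptic and $A$ is not, then $\pi_A(B)$ lies in the ball of radius 3
about $x$.
\end{itemize}

\subsection{The projection is bounded}

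Part (1) of the Main Theorem is contained in the following.

\begin{prop}\label{bounded}
Let $A,B$ be in general position. There is a vertex $x\in\Sp(A)$ that is
close to every system in which $B$ is elliptic and $A$ is not. In
particular, $\pi_A(B)$ lies in the ball of radius $3$ about $x$.
\end{prop}

\begin{proof}
We may assume that $A$ is not cyclic. Let $\CC$ be the collection of
systems in which $B$ is elliptic. By Lemma~\ref{trace}(c) it is closed
under surgery toward each of its members. We have just seen that $A$ is
not elliptic in some member, and by Lemma~\ref{position}(b) no cut of a
member has $m_A=1$. Apply Proposition~\ref{key} and $(\dagger)$.
\end{proof}

\subsection{Verifying the two axioms}

We first show that, as seen from $\Sp(B)$, a cut with $m_A=1$ is nearly
as good as one with $m_A=0$.

\begin{lemma}\label{one}
Let $A,B$ be in general position, let $[U]$ be a system with $m_A(U)=1$,
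and let $y\in\pi_B([U])$. Then $\pi_B(A)$ lies in the ball of radius $6$
about $y$.
\end{lemma}

\begin{proof}
It suffices to find a system $R$ in which $A$ is elliptic and $B$ is
not, such that $\{y\}\cup\pi_B(R)$ spans a simplex.
Proposition~\ref{bounded}, with $A$ and $B$ interchanged, then gives the
bound $1+2+3$.

Fix a system $T$ in which $A$ is elliptic and $B$ is not. Keeping $y$
fixed, choose $[U]$ to minimize $i([U],T)$ subject to the hypotheses. If
$i([U],T)=0$, take $R=T$. Otherwise perform a surgery toward $T$, with
$U$ now denoting the member of the class that is cut into $U_1,U_2$. By
Lemma~\ref{trace}(c) we may assume $m_A(U_1)=1$ and $m_A(U_2)=0$. By
Lemma~\ref{surgery} and minimality, $y\notin\pi_B([U_1])$. So if $L$ is
a translate of $\partial B$ for which $U\cap L$ determines $y$, then
$U_1\cap L\neq U\cap L$. Hence $L$ meets $U_2$. It also meets $U^*$, so
$U_2$ divides $L$. Since $[U]\cup[U_2]$ is a system, we can take
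$R=[U_2]$.
\end{proof}

\begin{prop}\label{behrstock}
If $A,B$ are in general position and $G$ is a marked graph, then
$d_A(B,G)\leq6$ or $d_B(A,G)\leq8$.
\end{prop}

\begin{proof}
We may assume that $A$ is not cyclic. Let
$$\CC=\{\Sigma\mid\pi_B(\Sigma)\text{ is empty or meets }\pi_B(G)\}.$$
This collection contains $G$. It is closed under surgery toward $G$, by
Lemma~\ref{trace}(a) and (b) applied to $B$. By Lemma~\ref{trace}(c) it
is also closed under surgery toward every system in which $B$ is
elliptic.

\emph{Case 1: No cut of a member of $\CC$ has $m_A=1$.} By
Proposition~\ref{key} and $(\dagger)$, a single ball of radius 3
contains $\pi_A(G)$ and $\pi_A(B)$. So $d_A(B,G)\leq6$.

\emph{Case 2: Some $U\in\Sigma\in\CC$ has $m_A(U)=1$.} By
Lemma~\ref{position}(b) there is a vertex
$y\in\pi_B([U])\subset\pi_B(\Sigma)$. The simplex $\pi_B(\Sigma)$ is
thus nonempty, so it meets $\pi_B(G)$, and every vertex of $\pi_B(G)$ is
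within 2 of $y$. Lemma~\ref{one} and Proposition~\ref{bounded} give
$d_B(A,G)\leq8$.
\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
Suppose that $d_A(B,C)>12$. Since $\diam\pi_A(C)\leq6$, every marked
graph $G$ in which $C$ is embedded has $d_A(B,G)>6$. By
Proposition~\ref{behrstock}, every such $G$ has $d_B(A,G)\leq8$. Since
also $\diam\pi_B(C)\leq6$, we get $d_B(A,C)\leq8$. In the same way
$d_C(A,B)\leq8$.
\end{proof}

\begin{proof}[Proof of part (3) of the Main Theorem]
Since Outer space is connected \cite{CV}, there are marked graphs
$G_0,\dots,G_N$ such that $A$ is embedded in $G_0$, $B$ is embedded in
$G_N$, and of any two consecutive graphs one is obtained from the other
by collapsing a forest.

Let $C$ be as in the statement and choose vertices $x_i\in\pi_C(G_i)$.
Consecutive vertices are equal or adjacent, and $d(x_0,x_N)\geq46-12=34$
by part (1). So there is an index $j=j(C)\geq1$ with $d(x_0,x_j)=17$,
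and then $x_0,x_j,x_N$ are pairwise at distance at least 17.

Suppose that two distinct such factors $C,C'$ have the same color and
the same index $j$. By Proposition~\ref{behrstock}, each
$G\in\{G_0,G_j,G_N\}$ satisfies $d_C(C',G)\leq8$ or $d_{C'}(C,G)\leq8$.
Interchanging $C$ and $C'$ if necessary, we may assume that two of the
three graphs satisfy the first inequality. Then two of $x_0,x_j,x_N$ are
at distance at most 16, a contradiction. So there are at most $N$ such
factors of each color.
\end{proof}

\section{Final remarks}

\subsection{Malnormal subgroups}
Proposition~\ref{key} uses only that $A$ is nontrivial, finitely
generated and malnormal. Taking $\CC$ to consist of all systems gives a
dichotomy for any such subgroup. Either some one-edge splitting of
$\FF_n$ has $m_A=1$, or the simplices $\pi_A(G)$, over all marked graphs
$G$, lie in one ball of radius 3 in $\Sp(A)$. Compare the final remarks
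of \cite{BF}.

\subsection{Related results}
With the Main Theorem in hand, the action of $Out(\FF_n)$ on a finite
product of hyperbolic spaces is obtained from \cite{BBF} and \cite{HM}
just as in \cite{BF}. The Bounded geodesic image theorem of \cite{BF}
and the extension of the projections in \cite{T2} are separate results,
which we have not reproved.

\end{document}
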